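# Stable solitons with arbitrarily many peaks in the collapse regime of the trapped fractional nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

We study localized modes of the fractional nonlinear Schrödinger equation (FNSE) with a harmonic-oscillator (HO) trap. Previous numerical work found stable ground states and dipoles for values of the Lévy index α > 0.7 and α > 0.8, respectively. It also found stable modes with three to seven peaks, but only with quintic defocusing. We prove that, at every 0 < α ≤ 1, the cubic nonlinearity alone supports linearly stable modes with arbitrarily many peaks. At low power, the orders of the stable modes have density one among the integers, and for α < 1 they include all large odd orders. Outside a countable set of values of α in (0,2], all orders are stable. Exceptions do occur, along a sequence α → 1. For α < 1, the stable modes carry any prescribed power if the trap is weak enough.

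## 1. INTRODUCTION

The fractional Schrödinger equation is due to Laskin [1], and an optical realization was proposed by Longhi [2]. With cubic self-focusing in one dimension, it admits collapse when the Lévy index (LI) satisfies α ≤ 1. Qiu *et al.* [3] showed numerically that an HO trap can stabilize solitons in this regime. They reported stable ground states (GSs) for α > 0.7, dipoles for α > 0.8, tripoles for α > 0.85, and examples with up to seven peaks. They concluded that modes with three or more peaks need quintic defocusing to be stable.

Other stability results known to us concern α > 1. There, orbital stability of the GS was treated in Refs. [4,5]. Kusdiantara *et al.* [6] recently computed stability windows of the first two excited states of the cubic model for 1 < α ≤ 2.

For the ordinary equation (α = 2), Zezyulin *et al.* [7] found low-power modes with three to seven peaks to be unstable. They traced this to resonances between the equidistant levels, and argued that stability is expected when resonances are absent. That principle, and the 2 × 2 reduction used at a resonance [7], are our starting points. They do not settle the problem at a given LI, because resonant values of α turn out to be dense in (0,1).

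In this work we show that, for α < 1, high-order resonances are harmless, except possibly for one sparse class. We use the momentum representation of the linear problem [8], which at α = 1 is solved by Airy functions [9]. At α = 1 resonances can be harmful, and we show that they are rare by the method of Pila and Wilkie [10]. That method was recently applied to zeros of Bessel functions by Binyamini, Kiro, Kozma and Pila [11].

## 2. The model

The equation considered in Ref. [3] is

$$iu_z-\tfrac12(-\partial_x^2)^{\alpha/2}u+k_3|u|^2u+k_5|u|^4u-\tfrac12\Omega^2x^2u=0. \tag{1}$$

We allow any $k_3\ne0$ and any $k_5$, including $k_5=0$. Let $\ell=\Omega^{-2/(2+\alpha)}$, and measure $x$, $z$, $u$ in units of $\ell$, $2\ell^\alpha$, $(2|k_3|\ell^\alpha)^{-1/2}$. Real stationary profiles, $u=e^{i\mu z}U(x)$, then obey

$$(H+\mu)U=sU^3+\gamma U^5,\qquad H=|D|^\alpha+x^2, \tag{2}$$

where $D=-i\partial_x$, $s=\operatorname{sgn}k_3$ and $\gamma=k_5/(2k_3^2\ell^\alpha)$. The scaled power $P=\int U^2dx$ is related to the power in Eq. (1) by

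$$P=2|k_3|\,\Omega^{2(1-\alpha)/(2+\alpha)}P_{\rm phys}. \tag{3}$$

The Fourier transform turns $H$ into $-d^2/dp^2+|p|^\alpha$. Hence $H$ has simple eigenvalues $0<E_0<E_1<\cdots$, with real normalized eigenfunctions $\varphi_n$ of parity $(-1)^n$. We write $\|\cdot\|$ for the $L^2$ norm and, for given $n$, set $g_{ab}=\int\varphi_n^2\varphi_a\varphi_b\,dx$.

Each $\varphi_n$ generates a branch of solitons. To see this, use the Banach algebra $\mathcal X=\{f:\hat f\in L^1\cap L^2\}\subset L^\infty$. The potential $V=\max(|p|^\alpha-E_n,1)$ differs from $|p|^\alpha-E_n$ by a bounded function of compact support. The kernel of $(-d^2/dp^2+V)^{-1}$ lies between 0 and $\frac12e^{-|p-p'|}$. Therefore

$$\|f\|_{\mathcal X}\le C\big(\|(H-E_n)f\|_{\mathcal X}+\|f\|\big).$$

Thus $\varphi_n\in\mathcal X$, and the reduced resolvent is bounded on $\mathcal X$. For small $P$, the Lyapunov–Schmidt reduction gives solutions of parity $(-1)^n$,

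$$U=\sqrt P\,[\varphi_n+O_{\mathcal X}(P)],\qquad \mu=-E_n+sPg_{nn}+O(P^2). \tag{4}$$

We call $n$ the *order* of the mode. The GS, dipole and tripole have $n=0,1,2$.

Perturbations $u=e^{i\mu z}[U+f_1e^{-i\omega z}+f_2^*e^{i\omega^*z}]$ satisfy

$$\begin{pmatrix}H+\mu-A&-B\\ B&-(H+\mu-A)\end{pmatrix}\begin{pmatrix}f_1\\f_2\end{pmatrix}=\omega\begin{pmatrix}f_1\\f_2\end{pmatrix}, \tag{5}$$

with $A=2sU^2+3\gamma U^4$ and $B=sU^2+2\gamma U^4$. Even and odd perturbations decouple. In each class the spectrum is discrete, and symmetric under $\omega\to-\omega$ and $\omega\to\omega^*$.

As in Ref. [3], a soliton is *stable* if all $\omega$ are real. We call the *order $n$ stable* if the solitons (4) are stable for all sufficiently small $P$.

**Theorem.**

(i) *The GS is stable for every α ∈ (0,2]. For each n and α₀ > 0, the order n is stable for all but finitely many α ∈ [α₀,2]. Hence all orders are stable outside a countable set of values of α.*

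(ii) *For every α ∈ (0,1), all sufficiently large odd orders are stable, with a threshold in n that is uniform on compact subsets of (0,1). At most $O(N^{(1-\alpha)/2})$ orders n ≤ N fail to be stable.*

(iii) *For α = 1, the orders n ≤ 7 are stable. For any ε > 0, at most $O(N^{2/3+\varepsilon})$ orders n ≤ N fail to be stable.*

(iv) *There are values $\alpha_r<1$ tending to 1, and odd orders $n_r\to\infty$, for which the solitons (4) are unstable at all sufficiently small P.*

The power thresholds in the proofs are uniform for bounded $\gamma$. For α < 1, Eq. (3) therefore shows that a stable order gives a stable soliton of **any prescribed power** $P_{\rm phys}$ once $\Omega$ is small enough. Section 5 shows that the mode of order $n$ has at least $(1-o(1))n$ peaks.

## 3. The ground state and non-resonant multi-peak states

Define

$$\delta_n=\min\{|E_a+E_b-2E_n|:\ a\equiv b \ ({\rm mod}\ 2),\ (a,b)\ne(n,n)\}.$$

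A *resonance* is a triple $j<n<k$ with $j\equiv k$ (mod 2) and $E_j+E_k=2E_n$. Thus $\delta_n>0$ exactly when $n$ has no resonance. In particular, $\delta_0>0$.

**Proposition 1.** *Let U be a bounded solution of Eq. (2) of parity $(-1)^n$, such that −μ is eigenvalue number n of $H-sU^2-\gamma U^4$, as is the case in Eq. (4). Put $W=\sup(U^2+2|\gamma|U^4)$. If $8W<\delta_n$, then U is stable.*

*Proof.* We have $|\mu+E_n|\le W$, $|A|\le2W$ and $|B|\le W$. So the operator in Eq. (5) differs from $\operatorname{diag}(H-E_n,E_n-H)$ by at most $4W$ in norm.

Equation (5) shows that $\omega(\|f_1\|^2-\|f_2\|^2)$ is real. A non-real $\omega$ therefore has $\|f_1\|=\|f_2\|$, and the two rows give

$$|\omega-(E_a-E_n)|\le4W,\qquad|\omega-(E_n-E_b)|\le4W \tag{6}$$

for some $a\equiv b$ (mod 2). The hypothesis forces $a=b=n$, so $|\omega|\le4W$.

In this parity class, the circle $|\omega|=\delta_n/2$ stays in the resolvent set as the perturbation is switched on. It therefore encloses exactly two eigenvalues, counted with multiplicity. One is zero, with eigenvector $(U,-U)$. This leaves no room for a nonzero pair $\pm\omega$. ∎

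*Proof of part (i).* We first show that $E_n$ is analytic in α > 0. Substitute $p=t(1+t^2)^{-\alpha/(2\alpha+4)}$ and $\hat\varphi=\sqrt{p'(t)}\,f(t)$. The Rayleigh quotient of $H$ becomes

$$\frac{\int\left(|f'+p''f/(2p')|^2+|p|^\alpha p'^2|f|^2\right)dt}{\int p'^2|f|^2dt},$$

where

$$|p|^\alpha p'^2=\Big(\frac{t^2}{1+t^2}\Big)^{\alpha/2}\Big(\frac{1+2t^2/(\alpha+2)}{1+t^2}\Big)^2 .$$

All three coefficients are holomorphic $L^\infty$-valued functions of α near the positive axis. For real α the numerator is coercive on $H^1(\mathbb R)$, while $p'^2$ vanishes at infinity. So the numbers $1/E_n$ are simple eigenvalues of a holomorphic family of compact operators, and are analytic [12].

At α = 2 we have $E_n=2n+1$. As α → ∞ the potential becomes an infinite square well, and $E_n\to\pi^2(n+1)^2/4$. For $j<n<k$, the function $E_j+E_k-2E_n$ is thus nonzero at α = 2 if $j+k\ne2n$, and nonzero at large α if $j+k=2n$. Its zeros are therefore isolated.

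For fixed $n$ and α ∈ [α₀,2], only finitely many pairs $(j,k)$ can be resonant, because $E_k(\alpha)\ge E_k(\alpha_0)-1$. Proposition 1 completes the proof. ∎

At α = 1, the $E_n$ are the moduli of the zeros of Ai′ (even $n$) and Ai (odd $n$) [9]. The tabulated values [13] of $E_0,\dots,E_{19}$ are

1.0188, 2.3381, 3.2482, 4.0879, 4.8201, 5.5206, 6.1633, 6.7867, 7.3722, 7.9441, 8.4885, 9.0227, 9.5354, 10.0402, 10.5277, 11.0085, 11.4751, 11.9360, 12.3848, 12.8288.

They give the following lower bounds. For $1\le n\le7$, the minimum is attained at $(a,b)=(n-1,n+1)$.

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $\delta_n>$ | 2.22 | 0.40 | 0.070 | 0.10 | 0.031 | 0.057 | 0.019 | 0.037 |

This proves the first claim of part (iii), with explicit bounds on the peak intensity.

## 4. Resonant states

For a resonance $(j,n,k)$, put $T=g_{jj}+g_{kk}-g_{nn}$. We call the resonance *harmless* if $|T|>|g_{jk}|$.

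**Proposition 2** (cf. Ref. [7]). *If all resonances of n are harmless, the order n is stable. If one of them has $|T|<|g_{jk}|$, the solitons (4) are unstable for all small P.*

*Proof.* By Eq. (6), for small $P$ a non-real eigenvalue lies near 0, or near $\pm(E_k-E_n)$ for some resonance. The first case is excluded as in Proposition 1.

In its parity class, $E_k-E_n$ is a double eigenvalue of the unperturbed problem, with eigenvectors $(\varphi_k,0)$ and $(0,\varphi_j)$. By Eq. (4), the first-order perturbation matrix is

$$sP\begin{pmatrix}g_{nn}-2g_{kk}&-g_{jk}\\ g_{jk}&2g_{jj}-g_{nn}\end{pmatrix}.$$

Hence

$$\omega=E_k-E_n+sP\Big[g_{jj}-g_{kk}\pm\sqrt{T^2-g_{jk}^2}\Big]+o(P).$$

If the radicand is positive, these two eigenvalues cannot be complex conjugates, so they are real. If it is negative, they are non-real. ∎

## 5. High-order linear modes

In this section $n\to\infty$, and all estimates are uniform for α ∈ [α₀,1]. We use the notation

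$$\beta=\frac{2\alpha}{2+\alpha},\qquad \Lambda=\frac1h=E_n^{1/\beta},\qquad Q(\xi)=1-\xi^\alpha,\qquad\Phi(\xi)=\int_0^\xi\!\sqrt Q,\qquad J=\Phi(1),$$

$$\sigma(y)=(1-y^2)^{1/\alpha},\qquad S(y)=\int_0^y\sigma,\qquad \rho(y)=c_\alpha(1-y^2)^{1/\alpha-1}\qquad(|y|<1).$$

Here $\rho=0$ for $|y|\ge1$, and $c_\alpha$ is fixed by $\int\rho=1$.

**Lemma 1.** *The functions $v(y)=E_n^{1/4}\varphi_n(E_n^{1/2}y)$ are uniformly bounded, and*

$$v(y)=\pm\sqrt{2\rho(y)}\,\cos\big(\Lambda S(y)-\pi n/2\big)+o(1) \tag{7}$$

*in $L^2(\mathbb R)$ and locally uniformly in (−1,1).*

*Proof.* We have $(|hD|^\alpha+y^2-1)v=0$, $\|v\|=1$ and $\|yv\|\le1$. The transform $\psi(\xi)=(2\pi h)^{-1/2}\int e^{-iy\xi/h}v\,dy$ satisfies

$$h^2\psi''+Q\psi=0\quad(\xi>0),\qquad\|h\psi'\|\le1. \tag{8}$$

Write $v=2\operatorname{Re}v_+$, where $v_+$ contains the frequencies $\xi>0$. Choose smooth cutoffs with $\chi_0+\chi_1=1$ on $[0,2]$, where $\chi_0$ is supported in $[0,1)$ and $\chi_1$ in $(0,3)$. Let $w_0,w_1$ be the corresponding parts of $v_+$. The rest is exponentially small in $L^2\cap L^\infty$, because Eq. (8) gives $|\psi|\le2e^{-c(\xi-7/4)/h}$ for $\xi\ge2$.

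*Low frequencies.* The function $f=Q^{1/4}\psi$ satisfies $h^2f_{\Phi\Phi}+f=O(h^2\xi^{-2})f$ on $\operatorname{supp}\chi_0$. Variation of constants, starting from $\xi=1/2$, gives

$$\psi=Q^{-1/4}\big(c_+e^{i\Phi/h}+c_-e^{-i\Phi/h}\big)+O(h/\xi)\qquad(\xi\ge h).$$

The constants $c_\pm$ are independent of the cutoff, and are bounded by normalization. By Eq. (8), $\psi$ is also bounded on $[0,h]$. So the error contributes $O(h^{1/2}|\log h|)$ to $w_0$.

Since α ≤ 1, we have $|\Phi''|=\alpha\xi^{\alpha-1}/(2\sqrt Q)\ge\alpha/2$. The van der Corput lemmas and stationary phase [14] now give three facts:

(a) $w_0$ is uniformly bounded.

(b) $w_0\to0$ uniformly where $|y|$ stays away from the values of $\sqrt Q$ on $\operatorname{supp}\chi_0$.

(c) If $0<|y|<1$ and $\chi_0=1$ near $\sigma(y)$, then $w_0(y)=C_\pm\sqrt{\rho(y)}\,e^{iS(y)/h}+o(1)$. The bounded constants $C_\pm$ depend on $y$ only through its sign.

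In (c), the stationary point is $\xi=\sigma(y)$, the phase there is $S(y)\mp J$, and $Q^{-1/4}|\Phi''|^{-1/2}=(2/\alpha)^{1/2}\sigma^{(1-\alpha)/2}\propto\sqrt\rho$.

*Intermediate frequencies.* Put $K_1=|hD|^\alpha$ and $K_2=1-y^2$. For $G\in C_c^\infty(0,\infty)$, Eq. (8) gives

$$\|(K_1-K_2)G(hD)v\|\le2h\sup|G'|+h^2\sup|G''|.$$

Take $G=\chi_1e^{it\xi^\alpha}$. Duhamel's formula yields $\|(e^{itK_1}-e^{itK_2})w_1\|\le Ch(1+|t|)^3$. By Fourier inversion,

$$\|F(K_1)w_1-F(1-y^2)w_1\|\le C_Fh,\qquad F\in C_c^\infty(0,\infty). \tag{9}$$

Let $\Sigma=\{\xi^\alpha:\xi\in\operatorname{supp}\chi_1\}$, and choose $F(t)=t^{1/\alpha}$ on $\Sigma$. Then $F(K_1)w_1=hDw_1$. Equation (9) says that

$$w_1(y)\exp\Big[-\frac ih\int_0^yF(1-t^2)\,dt\Big]$$

is bounded in $H^1(\mathbb R)$. It is therefore uniformly bounded and equicontinuous. Choosing instead $F=1$ on $\Sigma$, and using this equicontinuity, we see that $w_1(y)\to0$ whenever $1-y^2\notin\Sigma$.

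*Matching.* It follows that $v$ is bounded, and that $v(y)\to0$ for $|y|>1$. For fixed $0<|y|<1$, take $\chi_0=1$ near $[0,\sigma(y)]$. This gives $e^{-iS/h}v_+=C_\pm\sqrt\rho+o(1)$.

For fixed $y_0<1$, take instead $\operatorname{supp}\chi_0\subset[0,\sigma(y_0))$. This shows that $e^{-iS/h}v_+$ is equicontinuous on $[-y_0,y_0]$, up to a uniform $o(1)$. Hence $C_+-C_-\to0$, and the asymptotic formula is locally uniform.

By parity, $v_+(0)$ is real for even $n$ and imaginary for odd $n$, which fixes the phase in Eq. (7). Boundedness and $\|yv\|\le1$ give convergence in $L^2$. The condition $\|v\|=1$ then fixes the amplitude. ∎

The next lemma refines the Bohr–Sommerfeld rule [1,8] by separating even and odd levels.

**Lemma 2.** *There are functions $R_0,R_1$, holomorphic for large $|\Lambda|$ in $|\arg\Lambda|<\pi/8$ and real for real Λ, such that*

$$J\Lambda+R_\nu(\Lambda)=x_n+O(\Lambda^{-2}),\qquad x_n=\tfrac\pi4(2n+1),\quad \nu=n\ {\rm mod}\ 2, \tag{10}$$

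*at $\Lambda=E_n^{1/\beta}$. In this sector, $R_\nu\to0$ and*

$$R_0-R_1\sim\kappa\Lambda^{-\alpha},\qquad\kappa=2^{-1-\alpha}\Gamma(1+\alpha)\sin(\pi\alpha/2)>0. \tag{11}$$

*Proof.* Fix $\xi_0>0$ so small that $\sqrt Q$ is close to 1 for complex $|\xi|\le\xi_0$. The WKB connection formula at a simple turning point, with its first correction [15, Ch. 11], gives for the suitably normalized decaying solution of Eq. (8), at $\xi=\xi_0$,

$$Q^{1/4}\psi=\cos\theta+O(h^2),\qquad h(Q^{1/4}\psi)'=-\sqrt Q\sin\theta+O(h^2). \tag{12}$$

Here $\theta=\Lambda[\Phi(\xi_0)-J]+\pi/4+ah$, with a real constant $a$.

To reach $\xi=0$, consider a complex solution $Y$ of Eq. (8) with $hY'=imY$, where $m=\sqrt Q+\eta$ and $\eta(i\xi_0)=0$. Then

$$\eta'=-2i\Lambda\sqrt Q\,\eta-i\Lambda\eta^2-(\sqrt Q)'. \tag{13}$$

Equivalently,

$$\eta(\xi)=-\int_{i\xi_0}^\xi e^{-2i\Lambda[\Phi(\xi)-\Phi(t)]}\big[(\sqrt Q)'+i\Lambda\eta^2\big](t)\,dt .$$

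We solve this on the straight segments from $i\xi_0$ to $0$ and from $i\xi_0$ to $\xi_0$. On both, for $|\arg\Lambda|\le\pi/8$, the exponential is bounded by $e^{-c|\Lambda||\xi-t|}$, and $|(\sqrt Q)'|\le C|t|^{\alpha-1}$. The contraction principle gives a solution holomorphic in Λ, with

$$\sup|\eta|=O(|\Lambda|^{-\alpha}),\qquad\int|\eta||d\xi|=O(|\Lambda|^{-1}).$$

On the second segment $Q$ is smooth and $\eta=O(|\Lambda|^{-1})$. Integration by parts there, and Laplace's method on the first segment, give

$$\eta(\xi_0)=\frac{ihQ'}{4Q}+O(h^2),\qquad\eta(0)\sim-\tfrac12\Gamma(1+\alpha)\Big(\frac i{2\Lambda}\Big)^\alpha. \tag{14}$$

Let $L=\Lambda\int\eta\,d\xi$ along the path $0\to i\xi_0\to\xi_0$, so that $Y(\xi_0)/Y(0)=e^{i\Lambda\Phi(\xi_0)+iL}$. Dividing Eq. (13) by $\sqrt Q$ and integrating gives $L=\frac i4\log Q(\xi_0)+o(1)$.

For real Λ, Eqs. (12) and (14) yield

$$h\psi'-im\psi=-iQ^{1/4}e^{-i\theta}+O(h^2)\qquad\text{at }\xi_0.$$

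The odd and even solutions are $\operatorname{Im}[Y/Y(0)]$ and $\operatorname{Im}[Y/Y'(0)]$. Setting their Wronskians with $\psi$ equal to zero gives Eq. (10) modulo π, with

$$R_1=\operatorname{Re}L-ah,\qquad R_0=R_1-\operatorname{Im}\log m(0).$$

These functions extend to the sector by reflection, and they tend to zero. Equation (14) gives Eq. (11). Finally, the undetermined multiple of π is continuous in α, hence constant. It vanishes at α = 1 by the asymptotics of the Airy zeros [13]. ∎

Since $S(1)=J$, Eqs. (7) and (10) show that $\varphi_n$ changes sign at least $(1-o(1))n$ times. The solitons (4) therefore have at least that many intensity peaks.

## 6. Multipoles in the supercritical case

For a resonance, write $E_j=(1-d)E_n$ and $E_k=(1+d)E_n$, with $0<d<1$. Define

$$\rho_e(y)=e^{-1/2}\rho(y/\sqrt e),\qquad S_e(y)=\int_0^y(e-t^2)^{1/\alpha}dt,\qquad\Delta=S_{1+d}+S_{1-d}-2S_1,$$

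$$I(e)=\int\rho\rho_e\,dy=\int\rho(y)\rho(\sqrt e\,y)\,dy,\qquad I(0)=\rho(0).$$

For α ≤ 1, $\rho$ is nonincreasing in $|y|$, so $I$ is nonincreasing. Also $I(e)=e^{-1/2}I(1/e)$. Hence, for $0\le d\le1$,

$$\mathcal T(d):=I(1-d)+I(1+d)-\tfrac32I(1)\ \ge\ \big(2^{-1/2}-\tfrac12\big)I(1)>0. \tag{15}$$

**Lemma 3.** *Along any sequence of resonances with $n\to\infty$, $\alpha\to\alpha_*\in(0,1]$, $d\to d_*$ and $\Lambda d\to\infty$,*

$$E_n^{1/2}\,T\to\mathcal T(d_*),\qquad E_n^{1/2}|g_{jk}|=\frac12\Big|\int\rho\sqrt{\rho_{1-d}\,\rho_{1+d}}\,\cos(\Lambda\Delta)\,dy\Big|+o(1). \tag{16}$$

*Proof.* Put $v_a(y)=E_n^{1/4}\varphi_a(E_n^{1/2}y)$, so that $E_n^{1/2}g_{ab}=\int v_n^2v_av_b\,dy$.

Suppose first that $d_*<1$. By Lemma 1 we may replace each $v_a$ by $\pm\sqrt{2\rho_e}\cos\Theta_a$, where $e=E_a/E_n$ and $\Theta_a=\Lambda S_e-\pi a/2$. Expand the products of cosines. The non-oscillating terms give $I(1-d)$, $I(1+d)$ and $\frac32I(1)$ for $g_{jj}$, $g_{kk}$ and $g_{nn}$. The phase $\Theta_j+\Theta_k-2\Theta_n$ gives the integral in Eq. (16).

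Every other phase, after removing its constant and dividing by Λ or $\Lambda d$, converges locally in $C^2$ to a function whose derivative has only isolated zeros. This is immediate except for $2\Theta_n-\Theta_k+\Theta_j$. There the derivative is

$$2t^{1/\alpha}-(t+d)^{1/\alpha}+(t-d)^{1/\alpha},\qquad t=1-y^2,$$

which is analytic for $t>d$ and positive for large $t$. All these terms therefore tend to zero, by integration by parts away from the zeros and endpoints.

Now let $d_*=1$. The same argument handles $g_{nn}$ and $g_{kk}$. For $v_j$ we have

$$\|yv_j\|^2+\||hD|^{\alpha/2}v_j\|^2=1-d\to0.$$

Hence $\int|v_j|\le C\|yv_j\|^{1/2}\to0$, and $E_n^{1/2}g_{jk}\to0$. The integral in Eq. (16) also tends to zero.

The density $v_j^2$ concentrates at the origin, near which $v_n^2=\rho\,(1\pm\cos2\Lambda S)+o(1)$. For any ε > 0, we may replace $v_j$ by its part with frequencies $|\xi|\le\varepsilon$, at a cost $o(1)$. One integration by parts, with a cutoff near the origin, then bounds the cosine term by $O(h+\varepsilon)$. Thus $E_n^{1/2}g_{jj}\to\rho(0)=I(0)$. ∎

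*Proof of part (ii).* Consider a sequence of resonances that are not harmless, with $n\to\infty$ and α in a compact subset of (0,1).

*Step 1: $\Lambda d^2\to0$.* Otherwise, pass to a subsequence with $\alpha\to\alpha_*<1$, $d\to d_*$ and $\Lambda d^2\to\tau\in(0,\infty]$. Lemma 3 applies.

If $d_*>0$, the integral in Eq. (16) tends to zero. For $d_*<1$ this is because $t^{1/\alpha}$ is strictly convex, so that $\Delta'>0$. By Eq. (15), the resonances are eventually harmless.

If $d_*=0$, then $E_n^{1/2}T\to\frac12\int\rho^2$. Moreover $\Delta/d^2\to\Psi$ locally in $C^2$, where

$$\Psi'=\alpha^{-1}(\alpha^{-1}-1)(1-y^2)^{1/\alpha-2}>0.$$

The limit of $E_n^{1/2}|g_{jk}|$ is zero for $\tau=\infty$. For finite τ it is $\frac12|\int\rho^2\cos\tau\Psi|<\frac12\int\rho^2$. Again the resonances are eventually harmless, a contradiction.

*Step 2: n is even.* By Eq. (10) and Step 1,

$$\tfrac\pi2(j+k-2n)=O(\Lambda d^2)+o(1)\to0.$$

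So $j+k=2n$ for large $n$. Put $x=x_n$ and $b=\frac\pi2(n-j)\ge\frac\pi2$. Then $b/x\to0$.

Let $\mathcal E_\nu$ be the β-th power of the inverse function of $J\Lambda+R_\nu(\Lambda)$. By Lemma 2, it is holomorphic for large $|x|$ in a narrower sector, with

$$\mathcal E_\nu\sim Cx^\beta,\qquad\mathcal E_1-\mathcal E_0\sim C'x^{\beta-1-\alpha},\qquad C,C'>0,$$

and $E_n=\mathcal E_\nu(x_n)+O(x_n^{\beta-3})$. Let $\nu'$ be the parity of $j$. Cauchy's estimates give

$$K(x,b):=\frac{2\mathcal E_{\nu'}(x)-\mathcal E_{\nu'}(x-b)-\mathcal E_{\nu'}(x+b)}{b^2}\sim C\beta(1-\beta)x^{\beta-2}.$$

The resonance condition becomes

$$b^2=Z(x,b)+O(1/x),\qquad Z=\frac{2[\mathcal E_{\nu'}(x)-\mathcal E_\nu(x)]}{K(x,b)}. \tag{17}$$

This requires $Z>0$, that is, $\nu'=1$ and $\nu=0$. Hence large odd orders have only harmless resonances, uniformly on compact sets of α. They are stable by Proposition 2.

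*Step 3: counting the even orders.* Fix α. As $b/x\to0$ in the sector, $Z\sim cx^{1-\alpha}$ with $c>0$. Cauchy's estimate gives $\partial_xZ\sim c(1-\alpha)x^{-\alpha}$.

Suppose that two large values $x<x'$ occur in Eq. (17) with the same $b$. Then $x'/x\to1$ and $x'-x\ge\pi$, so $Z(x',b)-Z(x,b)\ge c'x^{-\alpha}$ with $c'>0$. This contradicts Eq. (17), since α < 1.

Each $b$ therefore accounts for at most one large order. For $n\le N$, Eq. (17) gives $b=O(N^{(1-\alpha)/2})$, which proves the bound. ∎

The analysis of resonances cannot be bypassed. Given an interval in (0,1) and a large $n$, take $j\approx n/2$. By Eq. (10), one can choose $k\equiv j$ (mod 2) so that $E_j+E_k-2E_n$ changes sign across the interval. Thus every large order is resonant somewhere in it.

## 7. Multipoles at and near the critical Lévy index

At α = 1 the phase Δ vanishes identically, and Step 1 fails. Here $E_n=\mathcal A_\nu(2n+1)$ exactly, where $\mathcal A_0,\mathcal A_1$ are obtained by inverting the phase functions of Ai′ and Ai. For large $X$ they are analytic and increasing, and have differentiable asymptotic expansions [13, §§9.8, 9.9]

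$$\mathcal A_\nu(X)=\Big(\frac{3\pi X}8\Big)^{2/3}\Big[1+\frac{c_\nu}{\pi^2X^2}+O(X^{-4})\Big],\qquad c_0=-\frac{28}{27},\quad c_1=\frac{20}{27}. \tag{18}$$

We use three published facts.

(F1) Borel sums of real power series in the positive direction, restricted to a small interval $(0,\varepsilon]$, are definable in the o-minimal structure $\mathbb R_{\mathcal G}$ [16].

(F2) Let $\mathcal S\subset\mathbb R^3$ be definable in an o-minimal structure and have empty interior. For each ε > 0, its integer points of size at most $N$ lie on $O(N^\varepsilon)$ algebraic surfaces, whose degrees are bounded independently of $N$ ([10]; see also [17, Theorems 1.2 and 1.3]).

(F3) A strictly convex plane arc in a square of side $N$ contains $O(N^{2/3})$ integer points [18].

*Proof of the counting bound in part (iii).* By Hankel's integral, the two Airy phases at the point $-t$ equal $\zeta\pm\pi/4$ plus the argument of

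$$\int_0^\infty e^{-r}\big[r\,(1+ir/(2\zeta))\big]^{\mp1/6}dr,\qquad\zeta=\tfrac23t^{3/2}.$$

The real and imaginary parts of this integral are Borel sums in $1/\zeta$. By (F1), the functions $\mathcal A_\nu$ are definable (cf. Ref. [11]).

Fix parities $\nu,\nu'$ and a large $X_0$. For $X_1,X_2>X_0$, define an analytic function $X_3(X_1,X_2)$ by

$$\mathcal A_{\nu'}(X_1)+\mathcal A_{\nu'}(X_2)=2\mathcal A_\nu(X_3). \tag{19}$$

Let $\mathcal S$ be its graph over $X_1<X_2$. Resonances with $2j+1\le X_0$ have $d\to1$, so they are harmless for large $n$ by Lemma 3. The other resonances with $n\le N$ give integer points $(2j+1,2k+1,2n+1)\in\mathcal S$ of size $O(N)$.

*No algebraic surface meets $\mathcal S$ in dimension two.* Otherwise $X_3$ would be an algebraic function. So would the ratio of its partial derivatives, $\mathcal A'_{\nu'}(X_2)/\mathcal A'_{\nu'}(X_1)$. Then the expansion (18) would converge, and so would that of the derivative of the corresponding Airy phase. That derivative is $1/[\pi(\mathrm{Ai}^2+\mathrm{Bi}^2)]$ or $t/[\pi(\mathrm{Ai}'^2+\mathrm{Bi}'^2)]$. The expansions of both denominators diverge [13, Eqs. 9.8.20, 9.8.21], a contradiction.

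*No straight segment in $\mathcal S$ contains two integer points.* Suppose one does, with direction $(a_1,a_2,a_3)$. By analyticity, Eq. (19) holds along its line as long as $X_1,X_2>X_0$.

If $a_1a_2\le0$, the line reaches $X_1=X_2$ within this region. Let $u_1,u_2,u_3$ be the logarithmic derivatives of the three terms of Eq. (19) along the line at that point. Differentiate twice, using $\mathcal A_\nu\mathcal A_\nu''/\mathcal A_\nu'^2\to-\frac12$. This gives $u_1+u_2=2u_3$ and

$$u_1^2+u_2^2=\big(\tfrac12+o(1)\big)(u_1+u_2)^2\qquad(X_0\to\infty).$$

That is impossible, since $u_1u_2\le0$ and $(u_1,u_2)\ne0$.

Hence the line has the form $X_i=a_i(X_3+b_i)$, $i=1,2$, with rational $a_i>0$ and rational $b_i$, and Eq. (19) persists as $X_3\to\infty$. Put $q_i=\frac12a_i^{2/3}$. The orders $X_3^{2/3}$ and $X_3^{-4/3}$ give

$$q_1+q_2=1,\qquad\frac{\pi^2}9\sum_iq_ib_i^2=c_{\nu'}\sum_i\frac{q_i}{a_i^2}-c_\nu .$$

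Since π is transcendental, both sides of the second equation vanish. The signs of $c_0,c_1$ then force $\nu=\nu'$ and $q_1^{-2}+q_2^{-2}=8$. So $q_i=\frac12$, $a_i=1$ and $b_i=0$, which contradicts $X_1<X_2$.

*Counting.* Apply (F2). The intersections of $\mathcal S$ with the algebraic surfaces form a definable family of sets of dimension at most one. By cell decomposition, each consists of a bounded number of points and $C^2$ arcs. Each arc may be taken to be a graph over one coordinate, with second derivatives that keep a strict sign or vanish identically.

A straight arc has at most one integer point. Any other arc projects injectively onto a strictly convex arc in a coordinate plane, and has $O(N^{2/3})$ integer points by (F3). The total is $O(N^{2/3+\varepsilon})$, and Proposition 2 completes the proof. ∎

*Proof of part (iv).* We use the identity $17^2+73^2=2\cdot53^2$. For large $r\equiv3$ (mod 4), define odd orders by

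$$2j+1=17^3r,\qquad2n+1=53^3r,\qquad2k+1=73^3r .$$

By Lemma 2, uniformly for α ∈ [1/2,1],

$$\frac{E_j+E_k}{E_n}-2=\Big(\frac{17}{53}\Big)^{3\beta}+\Big(\frac{73}{53}\Big)^{3\beta}-2+o(1/r).$$

The main term is strictly convex in β, and vanishes at β = 0 and at β = 2/3, which is α = 1. Its derivative at α = 1 is therefore positive.

At α = 1 the left-hand side is positive for large $r$. This follows from Eq. (18), because $c_1(17^{-4}+73^{-4}-2\cdot53^{-4})>0$. So an exact resonance occurs at some $\alpha_r<1$ with $1-\alpha_r=o(1/r)$.

Along this sequence $\Lambda=O(r)$ and $\Delta=O(1-\alpha_r)$, so $\Lambda\Delta\to0$. Also $\sqrt{1-d}\to17/53$, $\sqrt{1+d}\to73/53$, and $\rho\to\frac12$ on (−1,1). Lemma 3 gives

$$E_n^{1/2}T\to\frac12+\frac{53}{146}-\frac34=\frac{33}{292},\qquad E_n^{1/2}|g_{jk}|\to\frac14\sqrt{\frac{17}{73}}=\frac{\sqrt{1241}}{292}.$$

Since $33^2=1089<1241$, Proposition 2 gives instability. ∎

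## 8. CONCLUSION

Stabilization by the HO trap needs neither a positive lower bound on the LI nor quintic defocusing, and it has no upper limit on the number of peaks. At every 0 < α ≤ 1, the stable orders have density one. For α < 1 this is because the cross-phase shift detunes a resonance, while the curvature of the dispersion law suppresses the resonant coupling. The suppression is lost at α = 1, and unstable exceptions accumulate there.

The results concern linear stability at small scaled power, which for α < 1 includes any physical power in a sufficiently weak trap. They are consistent with the instabilities computed in Ref. [3] for particular subfamilies of finite power, but show that the restrictions inferred there do not hold in general. Nonlinear stability and the largest stable power on each branch remain open. So does the stability of the sparse sets of orders left undecided in parts (ii) and (iii).
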